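\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
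\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\vol}{vol}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\numberwithin{equation}{section}

\title{On a converse theorem for congruences of automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the spectrum of Hilbert modular forms cannot be enlarged without violating either the Ramanujan bound or the congruences that come from $p$-adic deformation theory.
More precisely, consider any family of unitary representations of the adelic group of a definite quaternion algebra over a totally real field, indexed by the weight, whose traces satisfy these congruences.
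We prove that the family has an Eichler--Selberg trace formula.
If it is tempered apart from its invariant vectors, we prove that it obeys Eichler's mass formula, multiplied by the dimension of the space of invariant vectors, and that each of its systems of Hecke eigenvalues is joined to the Eisenstein system by a chain of congruences.
No $L$-functions or functional equations are assumed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A good deal is known about a Galois deformation space once it contains one automorphic point.
Under suitable hypotheses each of its irreducible components then contains such a point, by work of B\"ockle \cite{Boc} and Allen \cite{All}, and these points are Zariski dense \cite{GM,Che,HMS}.
The first point is harder to find.
Congruences modulo varying primes group compatible systems into classes, and automorphy lifting theorems spread automorphy through a class.
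They do not rule out an entire class, with members in all weights and levels, that has no automorphic member.

For $\GL_2$ over $\Q$, Khare and Wintenberger \cite{KW} rule this out by an induction that rests on explicit nonexistence theorems in small weight and level.
Over totally real fields, lifting theorems have recently become much stronger \cite{Tho,DT,Die}, but such base cases are available only for special fields; see \cite{DP2}.
This suggests a question about Hecke eigenvalues alone.
Could there be a second collection of eigensystems that deforms $p$-adically for every $p$ just as Hilbert modular forms do, and satisfies the same bounds, but is never congruent to them?

We show that there cannot be.
To state the results we need some notation.

Let $F$ be a totally real field of degree $d$ with ring of integers $\calO$, and let $F_+$ be its group of totally positive elements.
Let $D$ be a totally definite quaternion algebra over $F$, with a maximal order $\calO_D$.
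For $n\in F_+$ put
\[ G_n=\{g\in D\otimes_\Q\A_f : \Nrd g=n\},\qquad G=\coprod_{n\in F_+}G_n,\qquad K=G_1\cap\widehat{\calO}_D .\]
Then $G$ is a unimodular group in which $G_1$ is open, and we give $K$ volume one.
A \emph{weight} is a tuple $k=(k_\tau)$ of nonnegative integers indexed by the real places of $F$.
Let $V_k=\bigotimes_\tau\Sym^{k_\tau}\C^2$, a representation of $\SU(2)^d$, and write its character as a polynomial $\chi_k(x)$ in the traces $x\in[-2,2]^d$.

A \emph{spectrum} is a family $M=(M_k)$ of admissible unitary representations of $G$ on which the scalars in $F_+$ act trivially, such that $\dim M_k^U$ grows at most polynomially in $k$ for each open subgroup $U\subseteq K$.
Let $M^\inv$ be the space of $G_1$-invariant vectors in $M_0$, and let $M^\temp$ be its orthogonal complement in $M$.
We call $M$ \emph{essentially tempered} if, for all $v$ outside some finite set of places, every $M_k^\temp$ is a tempered representation of $\SL_2(F_v)$.

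A polynomial function $Q$ on $F\otimes\R$ has a finite expansion $Q(\sqrt n\,x)=\sum_kc_k\chi_k(x)$.
For $f\in C_c^\infty(G_n)$ we set
\[ \Theta_M(f,Q)=\sum_k c_k\tr(f\mid M_k). \]
By a \emph{class function} on $G_n$ we mean an element of $C_c^\infty(G_n)$ that is invariant under conjugation by $K$.

\begin{defn}
A spectrum $M$ \emph{satisfies the congruences} if there is an integer $w\ge1$ with the following property.
Let $f_1,\dots,f_s$ be $\Q$-valued class functions on some $G_n$, and let $Q_1,\dots,Q_s:F\to\Q$ be polynomial functions.
Then $\sum_i\Theta_M(f_i,Q_i)$ is rational, and for every prime $p$
\[ \sum_i f_i(g)\,Q_i(\Trd g_p)\in\Z_p\ \text{ for all } g\in G_n \quad\Longrightarrow\quad w\sum_i\Theta_M(f_i,Q_i)\in\Z_p. \]
\end{defn}

For a given $p$, this says that the traces in all weights and all levels at $p$ are the moments of one $p$-adic measure.
That is what happens when the $M_k$ are the spaces of locally algebraic vectors in an object such as completed cohomology, whose dual is projective over an Iwasawa algebra.
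The algebraic modular forms on $D$ give an essentially tempered spectrum $M^\aut$ that satisfies the congruences (\S\ref{sec:aut}).
Congruences of this kind are usually deduced from the trace formula; see for example \cite{BdV}.
Our first theorem goes in the other direction.

\begin{mainthm}\label{thm:trace}
Let $M$ be a spectrum that satisfies the congruences.
There are unique distributions $f\mapsto a(f,t)$ on each $G_n$, indexed by $t\in F$, and a constant $m(M)$, with the following properties.
\begin{enumerate}
\item For each $f\in C_c^\infty(G_n)$ only finitely many $a(f,t)$ are nonzero, and for all $k$
\[ \tr(f\mid M_k)=\sum_{t\in F}a(f,t)\,\chi_k(t/\sqrt n). \]
\item If $a(f,t)\neq0$, then $t^2-4n$ is zero or totally negative, and $f(g)\ne0$ for some $g$ with $\Trd g=t$.
\item If $n=1$, then $a(f,2)=m(M)f(1)$.
\end{enumerate}
\end{mainthm}

We call $m(M)$ the \emph{mass} of $M$, since
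\begin{equation}\label{eq:dim}
\dim M_k^{K(q)}=m(M)\,[K:K(q)]\,\dim V_k
\end{equation}
for every principal congruence subgroup $K(q)$ with $\Nm(q)>4^d$.
Our main result determines it.
Let $D^1\subset D^\times$ be the group of elements of norm one.

\begin{mainthm}\label{thm:mass}
Let $M$ be an essentially tempered spectrum that satisfies the congruences. Then
\[ m(M)=\vol(D^1\backslash G_1)\cdot\dim M^\inv. \]
In particular, if $M^\inv=0$ then $M=0$.
\end{mainthm}

The hypotheses do not mention the discrete subgroup $D^1$, and yet they determine its covolume, which is given by Eichler's mass formula.
We deduce the converse theorem of the title.

\begin{mainthm}\label{thm:converse}
Let $M$ be an essentially tempered spectrum that satisfies the congruences.
\begin{enumerate}
\item If $M$ contains $M^\aut$ and $\dim M^\inv=1$, then $M=M^\aut$. Thus every representation that occurs in $M$ is automorphic.
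\item In general, every system of Hecke eigenvalues that occurs in $M$ is joined to that of the trivial representation by a finite chain of congruences.
\end{enumerate}
\end{mainthm}

Chains of congruences are defined in \S\ref{sec:chains}.
All primes are needed: in \S\ref{sec:eg} we show that Theorem~\ref{thm:mass} becomes false if the congruences at a single prime are dropped.

The converse theorems of Weil \cite{Wei} and Jacquet--Langlands \cite{JL} test one representation at a time, and they require control of the poles of twisted $L$-functions, which potential automorphy does not provide.
Theorem~\ref{thm:converse} tests a whole family, and its hypotheses are of the kind that deformation theory produces.
For $M=M^\aut$, its second part is a form of Mazur's theorem that the Hecke algebra is connected \cite[II.10]{Maz}.
Mazur's proof uses the Jacobian of the modular curve, and here there is no curve, nor any lattice of automorphic forms.
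Dieulefait and Pacetti \cite{DP1} proposed connectedness statements for abstract compatible systems as a route to modularity.
An analytic program toward descent along nonsolvable extensions, also based on sums over families, is due to Getz \cite{Get}.

We should say clearly what is not proved here.
One expects that the totally odd regular compatible systems of rank two over $F$, together with the trivial representation, give a spectrum that satisfies the congruences.
The reason is that the patched modules of \cite{CEGGPS} can be pulled back to any global deformation space.
Making this precise would need the Breuil--M\'ezard conjecture at every place and an analysis of reducible points, and we do not attempt it.
So we claim no new case of the modularity of Galois representations.
Our results concern the step that would otherwise need a base case, and they hold for every totally real field.

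\subsection*{Strategy}
Theorem~\ref{thm:trace} is a rationality argument in the tradition of Borel and Dwork \cite{Dwo}.
On the $p$-adic ball $c+p^r\Z_p$ the polynomials $((t-c)/p^r)^j$ are integral, while on a fixed real interval they are exponentially small once $p^r$ is large.
The corresponding traces are small integers, and therefore vanish.

Theorem~\ref{thm:mass} is analytic.
Take $F=\Q$ and $M^\inv=0$ for simplicity.
We estimate $\sum_t|a(f,t)|^2$ in two ways, where $f$ is a random product of Hecke operators.
For an upper bound we use Parseval's identity and write each frequency as $b/q+\eta$ by Dirichlet's theorem.
By Theorem~\ref{thm:trace}, the factor $e^{2\pi ibt/q}$ can be absorbed into the level and the factor $e^{2\pi i\eta t}$ into the weight.
This expresses the sum through traces in small weight and level, to which the Ramanujan bound applies.
For a lower bound we look at a large prime level, where the traces are the entries of a Gram matrix of small rank.
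These two bounds have the same order of magnitude.
We then save a power in the upper bound by applying the trace formula a second time, to just two of the Hecke operators in the product.
For $M^\aut$ there is no contradiction, because the trivial representation is not tempered.

Harmonic analysis in the variable $t$ was proposed by Frenkel, Langlands and Ng\^o \cite{FLN}, and Altu\u{g} \cite{Alt} used it to locate the trivial representation in the usual trace formula.
In those works the coefficients are known class numbers; for us they are the unknowns.
The use of Dirichlet's theorem resembles Roth's \cite{Rot}, and the Gram matrix inequality is that of Welch \cite{Wel}.

\subsection*{Outline}
Theorem~\ref{thm:trace} is proved in \S\ref{sec:trace}.
Local estimates for the terms of the trace formula are collected in \S\ref{sec:local}, and \S\ref{sec:moment} contains the upper bound.
In \S\ref{sec:main} we prove Theorems~\ref{thm:mass} and~\ref{thm:converse} and give examples.

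\section*{Notation and Conventions}

We write $\Nm$ for the absolute value of the norm from $F$ to $\Q$, $\Tr$ for the trace, and $\frakd$ for the different.
The main involution of $D$ is $g\mapsto\bar g$.
For nonzero $q\in\calO$, let $K(q)$ be the group of $g\in K$ with $g\equiv1\bmod q\widehat\calO_D$, so that $[K:K(q)]\ll\Nm(q)^3$.
For $n\in F_+$ put
\[ \calD_n=G_n\cap\widehat\calO_D,\qquad \Omega_n=\{t\in F\otimes\R: |t_\tau|\le2\sqrt{n_\tau}\text{ for all }\tau\}. \]
We identify $f\in C_c^\infty(G)$ with the measure $f\,dg$.
The $\chi_k$ form an orthonormal basis for the Sato--Tate measure on $[-2,2]^d$.
We write $\mathbf e(y)=e^{2\pi iy}$, and $\E$ denotes expectation.
Implied constants may depend on $F$, $D$, the spectra under discussion, the integer $r$ of \S\ref{sec:setup}, and $\varepsilon>0$.
The letter $C$ denotes an exponent that depends only on $d$ and may change from line to line.

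\section{The trace formula}\label{sec:trace}

\subsection{The automorphic spectrum}\label{sec:aut}
Let $D^\times$ act on $V_k$ through $\gamma\mapsto\gamma/\sqrt{\Nrd\gamma}\in\SU(2)^d$.
Let $M_k^\aut$ be the space of smooth functions $\varphi:G\to V_k$ with $\varphi(\gamma g)=\gamma\varphi(g)$ for $\gamma\in D^\times$.
As $\Nrd(D^\times)=F_+$, we have $D^\times\backslash G=D^1\backslash G_1$, and $M^\aut$ is a spectrum.
For a class function $f$ on $G_n$, the trace formula for a compact quotient reads
\[ \Theta_{M^\aut}(f,Q)=\sum_{x\in D^1\backslash G_1/K}\frac{1}{|D^1\cap xKx^{-1}|}\sum_{\substack{\gamma\in D\\ \Nrd\gamma=n}}f(x^{-1}\gamma x)\,Q(\Trd\gamma). \]
Hence $M^\aut$ satisfies the congruences, and its mass is $\vol(D^1\backslash G_1)$.

The only $G_1$-invariant vectors are the constants in weight $0$.
The other constituents of $M^\aut|_{G_1}$ come from cuspidal representations of $\GL_2(\A_F)$ that are discrete series at infinity \cite{LL,JL}.
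These are tempered everywhere.
When the $k_\tau$ have the same parity this is \cite{Bla}.
In general, either the representation is dihedral, or its adjoint lift \cite{GJ} is regular algebraic, self-dual and cuspidal, and \cite[Theorem~1.2]{Car} applies after base change to a suitable CM field.
So $M^\aut$ is essentially tempered.

\subsection{Finite support}
In the rest of this section $M$ is a spectrum that satisfies the congruences, and $\Theta=\Theta_M$.

\begin{prop}\label{prop:finite}
There are unique distributions $a(\cdot,t)$ that satisfy parts \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:trace}.
They are invariant under conjugation by $G$, and $a(f,t)\in w^{-1}\Z$ if $f$ is a $\Z$-valued class function.
\end{prop}

\begin{proof}
Point masses at distinct points are linearly independent as functionals on polynomials.
This gives uniqueness, and with it linearity and invariance.
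For existence we may average $f$ under $K$-conjugation, and then assume by linearity that it is a $\Z$-valued class function.
Translating by a positive integer in the centre, we may also assume that $n\in\calO$ and that $f$ is supported on $\calD_n$.

The coefficients $c_k$ of a polynomial $Q$ are at most $\sup_{\Omega_n}|Q|$ in absolute value, and they vanish unless $\sum k_\tau\le\deg Q$.
So for each $f'\in C_c^\infty(G_n)$ there is a constant $A$ such that
\begin{equation}\label{eq:growth}
|\Theta(f',Q)|\le A(1+\deg Q)^A\sup_{\Omega_n}|Q|.
\end{equation}

Let $t_1,\dots,t_d$ be the coordinates on $F\otimes\R$ given by a $\Z$-basis of $\calO$.
Fix a prime $p$, and take $r$ so large that $|t_j|\le p^r/4$ on $\Omega_n$.
Represent $\calO/p^r$ by elements $c$ with $|c_j|\le p^r/2$.
Let $f_{c,r}$ be the restriction of $f$ to the set where $\Trd g_p\equiv c\bmod p^r$, and put $y_j=(t_j-c_j)/p^r$.
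For any monomial $y^\alpha$, the pair $(f_{c,r},y^\alpha)$ satisfies the integrality hypothesis of the congruences at every prime, including $p$.
Hence
\begin{equation}\label{eq:int}
\Theta(f_{c,r},y^\alpha)\in w^{-1}\Z.
\end{equation}
Since $|y_j|\le3/4$ on $\Omega_n$, it follows from \eqref{eq:growth} that $\Theta(f_{c,r},y^\alpha)=0$ for large $|\alpha|$.
Thus $\Theta(f_{c,r},\cdot)$ is a finite combination of derivatives of the point mass at $c$.

Summing over $c$, we see that $\Theta(f,\cdot)$ is a distribution supported on a finite subset of $\calO$.
Its component at a given $c\in\calO$ equals $\Theta(f_{c,r},\cdot)$ for all large $r$.
By \eqref{eq:int}, the value of this component on $(t-c)^\alpha$ lies in $p^{r|\alpha|}w^{-1}\Z$ for all large $r$, so it is zero for $\alpha\neq0$.
The component is therefore a point mass, with coefficient
\[ a(f,c)=\Theta(f_{c,r},1)\in w^{-1}\Z. \]
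This proves part (1).

It also shows that $a(f,t)=0$ if, for some $p$, the function $\Trd g_p$ does not take the value $t$ on the support of $f$.
If $f$ vanishes wherever $\Trd g=t$, then by compactness it is a finite sum of class functions of that kind, so again $a(f,t)=0$.
Finally, suppose that $a(f,c)\ne0$ and $|c_\tau|>2\sqrt{n_\tau}$.
Choose a polynomial $R$ that equals $1$ at $c$ and vanishes on the rest of the support.
Then $Q=R\cdot(t_\tau/2\sqrt{n_\tau})^j$ violates \eqref{eq:growth} for large $j$.
So the support lies in $F\cap\Omega_n$, which proves part (2).
\end{proof}

\subsection{The central term}
The distribution $a(\cdot,2)$ on $G_1$ is supported on unipotent elements.
Integrality excludes all of them except the identity.

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
It remains to prove part (3).
Fix a finite place $v$ and a $\Z$-valued class function $f^v$ away from $v$, and put $\nu(\phi)=a(\phi\otimes f^v,2)$.
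By compactness it is enough to show that each such $\nu$ is supported at $1$.
We know that $\nu$ is an invariant distribution supported on $\mathcal U=\{g_v:\Trd g_v=2\}$.
If $D_v$ is a division algebra, then $\mathcal U=\{1\}$.

Otherwise $\mathcal U\smallsetminus\{1\}$ is a finite union of open $\SL_2(F_v)$-orbits, on each of which $\nu$ is a multiple of the invariant measure.
Each orbit is a copy of $(F_v^2\smallsetminus0)/\pm1$ with its additive Haar measure.
If $p$ is the prime below $v$, then the map $1+N\mapsto1+p^2N$ corresponds to multiplication by $p$ on $F_v^2$.
Let $\phi$ be a $\Z$-valued, $K_v$-invariant test function on $\mathcal U\smallsetminus\{1\}$, and define $\phi_j$ by $\phi_j(1+p^{2j}N)=\phi(1+N)$.
Then $\nu(\phi_j)=|p|_v^{2j}\nu(\phi)$ tends to zero.
Each $\phi_j$ extends to a $\Z$-valued class function, so $\nu(\phi_j)\in w^{-1}\Z$.
Hence $\nu(\phi)=0$, as required.
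\end{proof}

We say that a spectrum \emph{has a trace formula} if it satisfies the conclusions of Theorem~\ref{thm:trace}.
For such a spectrum the distributions $a(\cdot,t)$ are again invariant, by uniqueness.
If $\Nm(q)>4^d$, then $t=2$ is the only element of $\calO\cap\Omega_1$ that is congruent to $2$ modulo $q$.
So the character of $M_k$ on $K(q)$ is $m(M)\dim V_k$ times the point mass at $1$.
This proves \eqref{eq:dim}.
Taking $q=5$, it also shows that $M_k|_{K(5)}$ is the sum of $m(M)[K:K(5)]\dim V_k$ copies of the regular representation.
Therefore, for every nonzero $q\in\calO$,
\begin{equation}\label{eq:End}
\dim\End_K\big(M_k^{K(q)}\big)\le\dim\End_{K(5)}\big(M_k^{K(5q)}\big)\ll(\dim V_k)^2\,\Nm(q)^3.
\end{equation}

\section{Local estimates}\label{sec:local}

In this section $M$ is any spectrum that has a trace formula.

\subsection{Hecke measures}\label{sec:hecke}
By a \emph{prime} $\ell$ we now mean a totally positive generator of a prime ideal of $\calO$ at which $D$ splits; we use only one generator for each ideal.
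The set $\calD_\ell$ is a single $K$-double coset, and we let $\mu_\ell$ be the uniform probability measure on it.
For a finite sequence $\omega$ of primes, let $n(\omega)$ be their product, and let $\mu_\omega$ be the convolution of the corresponding $\mu_\ell$.
This is a probability measure on $\calD_{n(\omega)}$, and it does not depend on the order of the sequence.
It is a product of local measures, each invariant under conjugation by $\calO_{D,v}^\times$.
For $v\nmid n(\omega)$ the local measure is uniform on a coset of $K_v$.

\begin{lem}\label{lem:density}
Assume that no prime occurs more than twice in $\omega$.
For all $c\in\calO$ and nonzero $q\in\calO$,
\[ \mu_\omega\{g:\Trd g\equiv c\bmod q\}\ll\Nm(q)^{-1+\varepsilon}, \]
uniformly in $\omega$.
\end{lem}

\begin{proof}
It suffices to show that, under each local factor of $\mu_\omega$, the variable $\Trd g\in\calO_v$ has a density bounded independently of $v$ and $\omega$.

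Let $u\in\calO_v$ be nonzero, and a unit if $D_v$ is not split.
The Gelfand--Leray measure $dg/d\Nrd$ on $\{g\in\calO_{D,v}:\Nrd g=u\}$ is $K_v$-bi-invariant.
The primitive elements of this set, those not in $\frakm_v\calO_{D,v}$, form one double coset, whose mass is bounded below independently of $v$ and $u$.
In the coordinates $t=\Trd g$ and $h=g-\bar g$, the equation $\Nrd g=u$ becomes $h^2=t^2-4u$.
So the density of $t$ is at most a constant times a local representation density of the ternary form $h^2$ on the trace zero lattice of $\calO_D$.
The local densities of a fixed nondegenerate ternary lattice are bounded independently of the place and of the number represented.

This settles the places $v$ with $\mathrm{ord}_v\,n(\omega)\le1$.
If $v=(\ell)$ and $\ell$ occurs twice, the local measure is a mixture of the uniform measure on the primitive elements and, with weight $(\Nm(\ell)+1)^{-1}$, the uniform measure on $\ell$ times a coset of units.
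Under the second measure the density of the trace is $O(\Nm(\ell))$, so the mixture has bounded density.
\end{proof}

\subsection{Regular terms}
We need a crude polynomial bound for the noncentral terms of the trace formula.

\begin{lem}\label{lem:regular}
Let $n\in\calO\cap F_+$ and $B\ge2$, with $n_\tau\le B$ for all $\tau$.
Let $t\in\calO\cap\Omega_n$ with $\Delta=t^2-4n\neq0$, and put $\calD_{n,t}=\{g\in\calD_n:\Trd g=t\}$.
\begin{enumerate}
\item For every class function $f$ supported on $\calD_n$, we have $|a(f,t)|\ll B^C\sup_{\calD_{n,t}}|f|$.
\item For $g\in\calD_{n,t}$ and nonzero $q\in\calO$, the centralizer of $g\bmod q$ in $K/K(q)$ has order $\ll B^C\Nm(q)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a positive integer $N_1\ll B^C$ that is divisible by $8\Delta$ and by the discriminant of $D$, and so large that distinct points of $\calO\cap\Omega_n$ are incongruent modulo $N_1$.
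Put $N=N_1^2$.
We claim that if $g,g'\in\calD_{n,t}$ are congruent modulo $N$, then they are conjugate under $K$.

For $v\nmid N$, the algebra $\calO_v[g]$ is \'etale.
So $g_v$ and $g'_v$ are conjugate under $\GL_2(\calO_v)$, and hence under $K_v$, because the norm $\calO_v[g]^\times\to\calO_v^\times$ is surjective.
For $v\mid N$, put $h=g-\bar g$, so that $h^2=\Delta$, and let
\[ u=(g'-\bar g)h^{-1}=1+(g'-g)h/\Delta. \]
The identity $g'(g'-\bar g)=g'g-n=(g'-\bar g)g$ gives $g'u=ug$.
Moreover $u\equiv1\bmod4\frakm_v$, so $\Nrd u$ is the square of a unit, and a scalar multiple of $u$ lies in $K_v$.
This proves the claim.

Now partition $\calD_n$ according to the $K$-conjugacy class of $g\bmod N$.
By the claim, $f$ is constant on the intersection of each part $Z$ with $\calD_{n,t}$.
By Theorem~\ref{thm:trace}(2), we get $|a(f,t)|\le\sup_{\calD_{n,t}}|f|\cdot\sum_Z|a(1_Z,t)|$, where the sum is over the parts that meet $\calD_{n,t}$.
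For these parts $t$ is the only term in the trace formula, so
\[ |a(1_Z,t)|=|\tr(1_Z\mid M_0)|\le\vol(Z)\dim M_0^{K(N)}. \]
Part (1) follows from \eqref{eq:dim} and the bound $\vol(\calD_n)\ll B^C$.

For part (2), let $x\in\widehat\calO_D$ commute with $g$ modulo $q$.
The element $y=\Delta x+hxh$ commutes with $h$, and $y\equiv2\Delta x\bmod q$.
Write $y=\alpha+\beta h$ with $\alpha,\beta$ central.
Then $2\alpha=\Trd y$ and $2\Delta\beta=\Trd(yh)$ are integral.
Hence $4\Delta^2x$ lies in the image of $\widehat\calO+\widehat\calO h$ in $\calO_D/q$, which has at most $\Nm(q)^2$ elements.
Multiplication by $4\Delta^2$ on $\calO_D/q$ has a kernel of order at most $\Nm(4\Delta^2)^4$.
\end{proof}

\subsection{Terms at a large prime}
The next lemma bounds the terms of the trace formula at prime level by those at level one.
The statement is linear in $a$, and we will apply it to a difference.

\begin{lem}\label{lem:largeprime}
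Let $M$ and $M'$ have trace formulas, with coefficients $a$ and $a'$, and put $b=a-a'$.
Let $\omega$ be a sequence of primes such that $n=n(\omega)$ is not a square, and let $\frakp=(\varpi)$ with $\varpi$ a prime that does not divide $2n$.
Let $Z$ be a conjugacy class of $\GL_2(\F_\frakp)$ with determinant $n$, and let $f_Z$ be the restriction of $\mu_\omega$ to the elements that reduce into $Z$.
Then for all $t$
\[ |b(f_Z,t)|\le|b(\mu_\omega,t)|, \]
and $|b(f_Z,t)|\le|b(\mu_\omega,t)|/\Nm(\frakp)$ if $Z$ is central.
\end{lem}

\begin{proof}
Let $\mu_\omega^\frakp$ be the part of $\mu_\omega$ away from $\frakp$, and consider the distribution $\phi\mapsto b(\phi\otimes\mu_\omega^\frakp,t)$.
It is supported on the matrices in $\GL_2(F_\frakp)$ of trace $t$ and determinant $n$.
As $t^2\ne4n$, these form a single conjugacy class, say that of $\gamma$.
The distribution is invariant under $\SL_2(F_\frakp)$.
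It is also invariant under an element of determinant $\varpi$, since conjugation by an element of $\calD_\varpi$ preserves $\mu_\omega^\frakp$.
Its average under $\GL_2(\calO_\frakp)$ is therefore invariant under $\GL_2(F_\frakp)$, and so is a multiple of the orbital integral of $\gamma$.
The averaging does not change its values on the functions in the lemma.
The first inequality now follows from the positivity of the orbital integral.

For the second we may assume that $t$ is integral.
Let $R_i$ be the order of conductor $\frakp^i$ in $F_\frakp[\gamma]$, and write $\calO_\frakp[\gamma]=R_j$.
Sorting the $\gamma$-stable lattices by their rings of multipliers shows that the orbital integral of the characteristic function of $\GL_2(\calO_\frakp)$, suitably normalized, is
\[ S_j=\sum_{i=0}^j[R_0^\times:R_i^\times]. \]
The lattices on which $\gamma$ is scalar modulo $\frakp$ contribute $S_{j-1}$, where $S_{-1}=0$.
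For $i\ge1$ we have $[R_0^\times:R_i^\times]=\Nm(\frakp)^{i-1}(\Nm(\frakp)-\delta)$, with $\delta\in\{1,0,-1\}$ independent of $i$.
Thus $S_j-\Nm(\frakp)S_{j-1}=1-\delta\ge0$ for $j\ge1$.
\end{proof}

\section{Second moments}\label{sec:moment}

\subsection{Setup}\label{sec:setup}
Throughout this section, all spectra are essentially tempered and have a trace formula.

Fix an integer $r\ge3$ that is large in terms of $d$; the precise condition appears in the proof of Proposition~\ref{prop:upper}.
Let $P$ be a large real number, and put $X=P^r$.
By the prime ideal theorem for the narrow class group, there are disjoint sets $\calP_1,\dots,\calP_r$ of primes with norm in $[P,2P]$, each of size $\gg P/\log P$.
Multiplying by totally positive units, we arrange that $\ell_\tau\asymp P^{1/d}$ for all these primes $\ell$ and all $\tau$.
We let
\[ \omega=(\ell_1,\ell_1',\dots,\ell_r,\ell_r') \]
be a random sequence whose entries are independent, with $\ell_i$ and $\ell_i'$ uniform in $\calP_i$.
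Then $\sqrt{n(\omega)_\tau}\asymp X^{1/d}$, and $n(\omega)$ is a square only if $\ell_i=\ell_i'$ for all $i$.

\subsection{A spectral bound}\label{sec:spectral}
Let $\pi$ be an admissible unitary representation of $G$ that is trivial on $F_+$.
Let $q\in\calO$ be nonzero, let $H$ be the space of $K(q)$-fixed vectors, and let $e$ be the projection onto $H$.
For any sequence of primes $\omega$, and any class $x\in\calO_D/q$ of positive $\mu_\omega$-measure, define
\[ T_\omega(x)=\E\big[\,e\pi(g)e \,\big|\, g\equiv x\bmod q\,\big]\in\End(H),\qquad \theta_\omega(x)=\tr T_\omega(x), \]
where $g$ has law $\mu_\omega$.
The function $\theta_\omega$ is invariant under $K$-conjugation, and for any function $\phi$ on $\calO_D/q$
\begin{equation}\label{eq:theta}
\tr\pi(\phi\mu_\omega)=\int\phi\,\theta_\omega\,d\mu_\omega .
\end{equation}
We write $\|\theta_\omega\|$ for its norm in $L^2(\mu_\omega)$.

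Suppose that $\omega$ and $\omega'$ are prime to $q$.
Conditioning on $x$ then replaces the local measures at $v\mid q$ by uniform measures on cosets of $K(q)_v$, and leaves the others unchanged.
It follows that
\begin{equation}\label{eq:product}
T_\omega(x)\,T_{\omega'}(x')=T_{\omega\omega'}(xx'),\qquad T_\omega(x)^*=T_\omega(\bar x).
\end{equation}
The second identity uses $g^{-1}=\bar g/\Nrd g$ and the triviality of $\pi$ on $F_+$.

For $\pi=M_k^\temp$ we put $W(k,q,\omega)=\|\theta_\omega\|^2$.

\begin{prop}\label{prop:spectral}
There is an exponent $C_0$, depending only on $d$, such that for all $k$ and all nonzero $q\in\calO$ with $\Nm(q)\le X$,
\[ \E_\omega W(k,q,\omega)\ll X^{-2+\varepsilon}\Big(P^{-1/2}(\dim V_k)^2\Nm(q)^3+P^{C_0}\Nm(q)^2\Big). \]
Moreover $W(k,q,\omega)\ll X^{-2}(\dim V_k)^2\Nm(q)^3$ for each $\omega$ as in \S\ref{sec:setup} that is prime to $q$.
\end{prop}

\begin{proof}
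Let $L=(H\otimes\overline H)^K$.
By \eqref{eq:End} we have $\dim L\ll(\dim V_k)^2\Nm(q)^3$.

\emph{The Ramanujan bound.}
The measure $\mu_\ell^**\mu_\ell$ is uniform on $K_v$ for $v\neq(\ell)$.
At $\ell$ it is the two step random walk on the tree of $\SL_2(F_\ell)$, whose norm in the regular representation is $4\Nm(\ell)/(\Nm(\ell)+1)^2\le4/P$.
Both $\pi$ and $\pi\otimes\bar\pi$ are tempered at $\ell$ once $P$ is large.
Hence
\begin{equation}\label{eq:ram}
\|(\pi\otimes\bar\pi)(\mu_\ell)\|\le2P^{-1/2},\qquad\text{and}\qquad\|T_\ell(x)\|\le2P^{-1/2}\ \text{ if }\ell\nmid q.
\end{equation}
For $\ell\nmid q$ put $S_\ell=\E_x\big[T_\ell(x)\otimes\overline{T_\ell(x)}\big]$.
By \eqref{eq:product} and \eqref{eq:ram}, these are commuting self-adjoint operators on $H\otimes\overline H$, of norm at most $4/P$ and with image in $L$.
If $\omega$ is prime to $q$, then
\[ W(k,q,\omega)=\tr\prod_{\ell\in\omega}S_\ell . \]
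This gives the last assertion of the proposition.

\emph{Sequences not prime to $q$.}
Write $\omega=\omega'\omega''$, where $\omega''$ consists of the $j$ entries that divide $q$.
Write $g=g'g''$ with $g'$ and $g''$ independent, of laws $\mu_{\omega'}$ and $\mu_{\omega''}$.
The class of $g$ modulo $q$ is determined by $g''$ and the class $x'$ of $g'$.
So Jensen's inequality gives
\[ W(k,q,\omega)\le\E\,\big|\tr\big(T_{\omega'}(x')\,e\pi(g'')e\big)\big|^2
=\tr\Big(\prod_{\ell\in\omega'}S_\ell\cdot(e\otimes e)(\pi\otimes\bar\pi)(\mu_{\omega''})(e\otimes e)\Big). \]
By \eqref{eq:ram} this is $\ll X^{-2}P^{j/2}\dim L$.
As $q$ has at most $r$ prime factors of norm $\ge P$, each entry of $\omega$ divides $q$ with probability $\ll(\log P)/P$.
So the sequences with $j\ge1$ contribute $\ll X^{-2+\varepsilon}P^{-1/2}\dim L$ to the expectation.

\emph{Sequences prime to $q$.}
Put $A_i=|\calP_i|^{-1}\sum S_\ell$, the sum being over the $\ell\in\calP_i$ that do not divide $q$.
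The remaining sequences contribute $\tr(A_1^2\cdots A_r^2)$.
Since the $A_i$ commute and are self-adjoint,
\[ \tr(A_1^2\cdots A_r^2)\le(4/P)^{2r-2}\tr A_1^2\ll\frac{X^{-2}P^2}{|\calP_1|^2}\sum_{\substack{\ell,\ell'\in\calP_1\\ \ell,\ell'\nmid q}}W(k,q,\ell\ell'). \]
The terms with $\ell=\ell'$ contribute $\ll X^{-2}|\calP_1|^{-1}\dim L$, which is acceptable.
It remains to show that
\begin{equation}\label{eq:short}
W(k,q,\ell\ell')\ll P^C\Nm(q)^2\qquad(\ell\ne\ell').
\end{equation}

Put $n=\ell\ell'$, and let $\phi$ be a $K$-invariant function on $\calO_D/q$ of norm one in $L^2(\mu_{\ell\ell'})$.
The image of $\mu_{\ell\ell'}$ modulo $q$ is uniform on a coset of $K/K(q)$.
So the measure of a $K$-conjugacy class is the inverse of the order of its centralizer, and Lemma~\ref{lem:regular}(2) gives $|\phi|\ll P^C\Nm(q)$ on each $\calD_{n,t}$ with $t\in\calO\cap\Omega_n$.
There are $O(P)$ such $t$, none of them has $t^2=4n$, and the Weyl character formula gives
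\[ |\chi_k(t/\sqrt n)|\le\big(\Nm(4n)/\Nm(t^2-4n)\big)^{1/2}\ll P. \]
The trace formula and Lemma~\ref{lem:regular}(1) now show that $|\tr(\phi\mu_{\ell\ell'}\mid M_k)|\ll P^C\Nm(q)$.
The trace on $M^\inv$ is $O(1)$, so the same bound holds on $M_k^\temp$.
By \eqref{eq:theta} and duality, this is \eqref{eq:short}.
\end{proof}

\subsection{The upper bound}
We now show that the coefficients of the trace formula are determined, in mean square, by the invariant vectors.

\begin{prop}\label{prop:upper}
Let $M$ and $M'$ be essentially tempered spectra with trace formulas, and assume that $M^\inv\cong M'^{\,\inv}$ as representations of $G$.
Put $b_\omega(t)=a(\mu_\omega,t)-a'(\mu_\omega,t)$. Then
\[ \E_\omega\sum_{t\in\calO}|b_\omega(t)|^2\ll X^{-1+\varepsilon}P^{-1/2}. \]
\end{prop}

\begin{proof}
Fix $\omega$, and put $n=n(\omega)$ and $\hat b(\xi)=\sum_tb_\omega(t)\,\mathbf e(\Tr\xi t)$.
By Parseval's identity, $\sum_t|b_\omega(t)|^2$ is the mean of $|\hat b|^2$ on the torus $(F\otimes\R)/\frakd^{-1}$.

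Let $Y=X^{1/2d}$, and let $\mathcal Q$ be the set of nonzero $q\in\calO$ with $|q_\tau|\le Y$ for all $\tau$.
Then $|\mathcal Q|\ll X^{1/2}$, and $\Nm(q)\le X^{1/2}$ for $q\in\mathcal Q$.
For any $\xi$, the lattice $\{(q,q\xi-c):q\in\calO,\ c\in\frakd^{-1}\}$ has covolume one.
By Minkowski's theorem, when $Y$ is large we can write $\xi=\beta+\eta$ with
\begin{equation}\label{eq:arc}
q\in\mathcal Q,\qquad\beta\in q^{-1}\frakd^{-1},\qquad|\eta_\tau|\le\frac1{Y|q_\tau|}\ \text{ for all }\tau.
\end{equation}

Fix $q$ and $\beta$.
For $g\in\calD_n$ let $\psi_\beta(g)=\mathbf e(\Tr\beta t)$, where $t\in\calO$ is any element congruent to $\Trd g$ modulo $q$.
Theorem~\ref{thm:trace}(2) gives $a(\psi_\beta\mu_\omega,t)=\mathbf e(\Tr\beta t)\,a(\mu_\omega,t)$, and the same holds for $a'$.
The invariant vectors cancel, so
\[ U_k(\beta):=\sum_tb_\omega(t)\,\mathbf e(\Tr\beta t)\,\chi_k(t/\sqrt n)=\tr(\psi_\beta\mu_\omega\mid M_k^\temp)-\tr(\psi_\beta\mu_\omega\mid M_k'^{\,\temp}). \]
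Let $W$ now denote the sum of the quantities $W(k,q,\omega)$ for $M$ and for $M'$.
We apply \eqref{eq:theta}, Parseval's identity on $\calO/q$, and the Cauchy--Schwarz inequality on each fibre of $\Trd\bmod q$.
With Lemma~\ref{lem:density} this gives
\begin{equation}\label{eq:beta}
\sum_{\beta\in q^{-1}\frakd^{-1}/\frakd^{-1}}|U_k(\beta)|^2\ll\Nm(q)\max_c\mu_\omega\{\Trd g\equiv c\bmod q\}\cdot W(k,q,\omega)\ll X^\varepsilon W(k,q,\omega).
\end{equation}

Next expand $\mathbf e(\Tr\eta\sqrt n\,x)=\sum_kc_k(\eta)\chi_k(x)$ on $[-2,2]^d$. Then
\[ \hat b(\beta+\eta)=\sum_kc_k(\eta)\,U_k(\beta). \]
The coefficient $c_k(\eta)$ is a product over $\tau$ of factors of absolute value at most $1$.
Comparison with a Taylor polynomial of degree $k_\tau-1$ shows that the factor at $\tau$ is also at most $(4\pi|\eta_\tau|\sqrt{n_\tau})^{k_\tau}/k_\tau!$.
In the range \eqref{eq:arc} we have $|\eta_\tau|\sqrt{n_\tau}\ll Y/|q_\tau|$, and $1\le Y/|q_\tau|\le Y^d$.
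Also $|U_k(\beta)|\ll\Nm(q)^3\dim V_k$.
So, with an error $O(X^{-10})$, we may restrict the sum to the set $\Lambda_q$ of weights with $k_\tau\le X^{\varepsilon/d}Y/|q_\tau|$ for all $\tau$.
Note that
\begin{equation}\label{eq:Lambda}
|\Lambda_q|\ll X^{1/2+\varepsilon}/\Nm(q),\qquad\dim V_k\ll X^{1/2+\varepsilon}/\Nm(q)\quad(k\in\Lambda_q).
\end{equation}
The truncated sum is the Fourier transform, evaluated at $\eta\sqrt n$, of the product of $\sum_{k\in\Lambda_q}U_k(\beta)\chi_k$ with the Sato--Tate density.
That density is bounded and $\Nm(n)^{1/2}\asymp X$, so Plancherel's theorem gives
\[ \int_{F\otimes\R}\Big|\sum_{k\in\Lambda_q}c_k(\eta)U_k(\beta)\Big|^2d\eta\ll X^{-1}\sum_{k\in\Lambda_q}|U_k(\beta)|^2. \]
Summing over the regions \eqref{eq:arc} and using \eqref{eq:beta}, we obtain
\[ \sum_t|b_\omega(t)|^2\ll X^{-1+\varepsilon}\sum_{q\in\mathcal Q}\sum_{k\in\Lambda_q}W(k,q,\omega)+X^{-10}. \]

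Finally, we average over $\omega$.
Proposition~\ref{prop:spectral} and \eqref{eq:Lambda} give, after renaming $\varepsilon$,
\begin{align*}
\E_\omega\sum_t|b_\omega(t)|^2&\ll X^{-3+\varepsilon}\sum_{q\in\mathcal Q}\big(P^{-1/2}X^{3/2}+P^{C_0}X^{1/2}\Nm(q)\big)\\
&\ll X^{-1+\varepsilon}\big(P^{-1/2}+P^{C_0}X^{-1/2}\big).
\end{align*}
This proves the proposition provided that $r\ge2C_0+1$, which is our condition on $r$.
\end{proof}

\begin{rmk}
For $M^\aut$, the coefficients $a(\mu_\omega,t)$ are Eichler's weighted class numbers divided by the degree of the Hecke operator.
They sum to $1+O(X^{-1})$ and are supported on $O(X)$ values of $t$, so the sum of their squares is $\gg X^{-1}$.
Suppose that $M^\inv$ is a single copy of the trivial representation.
The proposition then says that the coefficients of $M$ agree with these class numbers in mean square, with a power saving.
\end{rmk}

\section{The main theorems}\label{sec:main}

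\subsection{The mass formula}

\begin{prop}\label{prop:mass}
Let $M$ and $M'$ be as in Proposition~\ref{prop:upper}. Then $m(M)=m(M')$.
\end{prop}

\begin{proof}
Keep the notation of \S\ref{sec:setup}.
Choose $\frakp=(\varpi)$, with $\varpi$ a prime whose norm $N$ satisfies $N\asymp XP^{-1/8}$.
It is prime to every $\omega$.
We apply the constructions of \S\ref{sec:spectral} with $q=\varpi$ and $\pi=M_0$.
Thus $K/K(q)=\SL_2(\F_\frakp)$ and $\dim H\ll N^3$.
Let $\theta_\omega^\st$ be the average of $\theta_\omega$ under conjugation by $\GL_2(\F_\frakp)$.
We add a prime to the notation for the corresponding objects attached to $M'$.

Let $J$ be the set of pairs $(u,x)$ with $u\in\calP_1\times\dots\times\calP_r$ and $x\in\GL_2(\F_\frakp)$ of determinant $n(u)$.
Give $J$ the uniform probability measure, and let $\calK$ be the Hermitian operator on $L^2(J)$ with kernel
\[ \calK\big((u,x),(u',x')\big)=\theta^\st_{uu'}(x\bar x')=\frac12\sum_s\tr\big(T_u(sxs^{-1})\,T_{u'}(sx's^{-1})^*\big). \]
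Here $s$ runs over the identity and one element of nonsquare determinant, and the second equality is \eqref{eq:product}.
We will estimate the three terms in the inequality
\begin{equation}\label{eq:welch}
|\tr(\calK-\calK')|^2\le\operatorname{rank}(\calK-\calK')\cdot\|\calK-\calK'\|_{\mathrm{HS}}^2.
\end{equation}

\emph{The trace.}
The diagonal entry at $(u,x)$ is $\tr(f\mid M_0)$ for a probability measure $f$ on $G_1$.
This measure is the two step random walk at the primes in $u$, is uniform on $K(q)_\frakp$ at $\frakp$, and is uniform on $K_v$ elsewhere.
An element of $K(q)_\frakp$ has trace congruent to $2$ modulo $\frakp^2$.
So if $a(f,t)\neq0$, then $n(u)(t-2)$ is an element of $\frakp^2$ of norm $O(X)$.
As $N^2/X\to\infty$, this forces $t=2$.
The diagonal entry is therefore
\[ m(M)f(1)=m(M)\,|\SL_2(\F_\frakp)|\prod_{\ell\in u}(\Nm(\ell)+1)^{-1}, \]
and so
\begin{equation}\label{eq:tr}
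|\tr(\calK-\calK')|\asymp|m(M)-m(M')|\,N^3/X.
\end{equation}

\emph{The rank.}
Let $\mathcal A\subseteq\End(H)$ be the span of all $T_\omega(x)$, where $\omega$ runs over all sequences prime to $\frakp$, including the empty one.
By \eqref{eq:product} it is a $*$-algebra.
The kernel of $\calK$ is the average of two Gram matrices of elements of $\mathcal A$, so $\operatorname{rank}\calK\le2\dim\mathcal A$.

Let $H_1\subseteq H$ be an irreducible $\mathcal A$-module.
If $z$ is a scalar matrix, then $T_\omega(z)$ is central in $\mathcal A$ and acts on $H_1$ as a scalar.
In particular each $T_\omega(x)$ acts on $H_1$ as a multiple of a unitary operator.
If $\det x$ is a square, it acts as a multiple of an element of $\SL_2(\F_\frakp)$.
The product of two operators with nonsquare determinant is of this second kind.
Hence $\mathcal A$ acts on $H_1$ through the span of $\SL_2(\F_\frakp)$ and at most one further coset, which normalizes it.
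So $H_1$ is a sum of at most two irreducible representations of $\SL_2(\F_\frakp)$, and $\dim H_1\le2(N+1)$.
It follows that $\dim\mathcal A\le2(N+1)\dim H$, and therefore
\begin{equation}\label{eq:rank}
\operatorname{rank}(\calK-\calK')\ll N^4.
\end{equation}

\emph{The Hilbert--Schmidt norm.}
We have $\|\calK-\calK'\|^2_{\mathrm{HS}}=\E_\omega\|\theta_\omega^\st-\theta_\omega'^{\,\st}\|^2$, and the invariant vectors cancel in this difference.
The probability that $n(\omega)$ is a square is $\ll X^{-1+\varepsilon}$.
By the last assertion of Proposition~\ref{prop:spectral}, these $\omega$ contribute $\ll X^{-3+\varepsilon}N^3$.

Suppose that $n(\omega)$ is not a square.
In the notation of Lemma~\ref{lem:largeprime}, equation \eqref{eq:theta} and the trace formula give
\[ \|\theta_\omega^\st-\theta_\omega'^{\,\st}\|^2=\sum_Z\frac{|\SL_2(\F_\frakp)|}{|Z|}\Big|\sum_{t\equiv\tr Z\bmod\frakp}b(f_Z,t)\Big|^2. \]
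There are at most two classes $Z$ with a given trace.
The weight $|\SL_2(\F_\frakp)|/|Z|$ is $O(N^3)$ if $Z$ is central and $O(N)$ otherwise.
Each residue class modulo $\frakp$ contains $O(X/N)$ points of $\calO\cap\Omega_{n(\omega)}$.
So Lemma~\ref{lem:largeprime} bounds the right side by a constant times
\[ N\sum_{c\bmod\frakp}\Big(\sum_{t\equiv c}|b_\omega(t)|\Big)^2\ll X\sum_t|b_\omega(t)|^2. \]
By Proposition~\ref{prop:upper}, we conclude that
\begin{equation}\label{eq:HS}
\|\calK-\calK'\|^2_{\mathrm{HS}}\ll X^\varepsilon\big(P^{-1/2}+(N/X)^3\big)\ll X^\varepsilon P^{-3/8}.
\end{equation}

Substituting \eqref{eq:tr}, \eqref{eq:rank} and \eqref{eq:HS} into \eqref{eq:welch} gives
\[ |m(M)-m(M')|^2\ll(X/N)^2X^\varepsilon P^{-3/8}\ll P^{r\varepsilon-1/8}. \]
Take $\varepsilon<1/8r$ and let $P\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
The space $M^\inv$ is a finite dimensional unitary representation of $G/G_1=F_+$.
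Let $\kappa$ be its character, and put $M'_k=M_k^\aut\otimes M^\inv$.
Then $M'$ is an essentially tempered spectrum with $M'^{\,\inv}\cong M^\inv$.
It has a trace formula, whose coefficients on $G_n$ are those of $M^\aut$ multiplied by $\kappa(n)$.
Its mass is thus $\vol(D^1\backslash G_1)\dim M^\inv$.
By Theorem~\ref{thm:trace} and Proposition~\ref{prop:mass}, this is also the mass of $M$.
The last assertion follows from \eqref{eq:dim}.
\end{proof}

\subsection{The converse theorem}\label{sec:chains}
Let $S$ be a finite set of finite places that contains those where $D$ ramifies.
Let $\calH^S$ be the ring of $\Z$-valued spherical Hecke operators for the restricted product of the groups $\SL_2(F_v)$ with $v\notin S$.
It acts by commuting normal operators on $M_k^{K(q)}$ whenever $q$ is a unit outside $S$.
An \emph{eigensystem} of $M$ is a homomorphism $\calH^S\to\C$ that occurs in one of these spaces.
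We identify two eigensystems if they agree after $S$ is enlarged.

Two eigensystems are \emph{congruent} if, for some rational prime $p$ and some $S$ containing the places above $p$, their kernels in $\calH^S\otimes\Z_{(p)}$ lie in a common maximal ideal that contains $p$.
A \emph{chain of congruences} is a finite sequence of eigensystems of $M$, each congruent to the next.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
In part (1), the two spectra have the same mass by Theorem~\ref{thm:mass}.
So they are equal, by \eqref{eq:dim}.

For part (2), let $M'_k\subseteq M_k$ be the span of the eigenvectors whose eigensystem is not joined by a chain to that of the trivial representation.
A given $g\in G$ commutes with $\calH^S$ when $S$ is large, so $M'$ is a spectrum.
It is contained in $M^\temp$.
By Theorem~\ref{thm:mass}, it is enough to show that $M'$ satisfies the congruences.

Fix $n$, the $f_i$ and $Q_i$, and a prime $p$.
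Choose $q$ such that the $f_i$ are $K(q)$-bi-invariant, and choose $S$ containing the places that divide $pq$.
Let $\Lambda$ be the set of weights with $\sum k_\tau\le\max_i\deg Q_i$.
Let $\bbT$ be the image of $\calH^S\otimes\Z_{(p)}$ in the endomorphisms of $H=\bigoplus_{k\in\Lambda}M_k^{K(q)}$.

We claim that $\bbT$ is finite over $\Z_{(p)}$.
Each $\chi_k$ is a complex linear combination of polynomials with integer coefficients in the coordinates $t_1,\dots,t_d$.
The congruences for $n=1$ therefore show that the traces on $H$ of the elements of $\bbT$ lie in a fixed finitely generated $\Z_{(p)}$-submodule $R\subset\C$.
The $\C$-span of $\bbT$ is a product of copies of $\C$, and the trace form of $H$ is nondegenerate on it.
If $h_1,\dots,h_j\in\bbT$ form a basis of this span, then $h\mapsto(\tr hh_i)_i$ embeds $\bbT$ in $R^j$.
This proves the claim.

Every maximal ideal of $\bbT$ now contains $p$.
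So two eigensystems in $H$ that lie on the same connected component of $\Spec\bbT$ are joined by a chain.
The projection of $H$ onto its intersection with $M'$ is therefore an idempotent of $\bbT$.
Lift it to $h\in\calH^S\otimes\Z_{(p)}$. Then
\[ \sum_i\Theta_{M'}(f_i,Q_i)=\sum_i\Theta_M(h*f_i,Q_i). \]
The $h*f_i$ are $\Q$-valued class functions, so this number is rational.
Convolution with $h$ is a $\Z_{(p)}$-linear combination of translations that do not change $g_p$, so it preserves the integrality hypothesis at $p$.
Hence $M'$ satisfies the congruences, with the same $w$ as $M$.
\end{proof}

\subsection{Two examples}\label{sec:eg}
We first show that no prime can be left out of the congruences.
Let $p_0$ be any rational prime, and take $D$ to be ramified at a place $v\mid p_0$.
Then $K_v$ is the whole group of norm one elements of $D_v$, and it is normal in $G$.
Let $M$ be the orthogonal complement in $M^\aut$ of the vectors fixed by $K_v$.
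This is an essentially tempered spectrum with $M^\inv=0$, and it is nonzero by \eqref{eq:dim}.
We have
\[ \Theta_M(f,Q)=\Theta_{M^\aut}(f-f^\natural,Q), \]
where $f^\natural$ is the average of the translates of $f$ by $K_v$.
The group $K_v$ has a pro-$p_0$ subgroup of index $\Nm(v)+1$.
So for $p\ne p_0$, this averaging does not change $g_p$, and it introduces no $p$-adic denominator other than $\Nm(v)+1$.
Thus $M$ satisfies the rationality condition, and it satisfies the congruences at every $p\neq p_0$, but the conclusion of Theorem~\ref{thm:mass} fails for it.

Second, let $\lambda:F_+\to\{\pm1\}$ be any nontrivial character, such as the Liouville function when $F=\Q$.
The twist $M^\aut\otimes(\lambda\circ\Nrd)$ is essentially tempered, satisfies the congruences, and has a single line of invariant vectors.
It is not isomorphic to $M^\aut$, since $G$ acts nontrivially on that line.
So the hypothesis that $M$ contains $M^\aut$ cannot simply be removed from Theorem~\ref{thm:converse}(1).
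We do not know whether it is needed when $M^\inv$ is the trivial representation.

\end{document}
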